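# Mechanism Design for Exchange: Trading Divisible Items without Payments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exchange economies, in which agents arrive with their own divisible items and trade without money. Hurwicz showed that truthfulness rules out competitive outcomes in this setting. We show that it permits approximately competitive ones. For $n$ agents with additive valuations and arbitrary endowments, we give a deterministic truthful mechanism under which, at suitable prices, every agent obtains an $\Omega(1/\log^* n)$ fraction of the value that her endowment could buy. Consequently, no coalition can improve all its members by more than a factor $O(\log^* n)$ by trading alone. Every agent also keeps 99% of her endowment. For arbitrary concave valuations, we give a randomized truthful mechanism with factor $O(\log^2 n)$. The standard truthful mechanisms guarantee a factor of $n$.

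## 1 Introduction

Resources that have to be shared usually have owners. Teams contribute machines to a common cluster, networks carry each other's traffic, and farmers swap water rights. A participant who contributes something scarce expects more in return, and a group that is served badly can leave and trade by itself.

The classical solution is the competitive equilibrium, in which each agent sells her endowment and buys the best bundle she can afford. No group can improve on this outcome by leaving. However, it depends on private valuations, and Hurwicz [1972] showed that it cannot be implemented truthfully.

Cole, Gkatzelis, and Goel [2013] found a way around this obstacle when each agent owns a fixed share of the entire supply. For concave homogeneous valuations, the equilibrium then maximizes a product of valuations with publicly known weights. Their Partial Allocation mechanism discards part of each bundle so as to simulate VCG payments, and leaves every agent a $1/e$ fraction of her equilibrium value.

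That argument needs fixed weights. In an exchange economy an agent's weight is her wealth, which depends on the reports. By asking for an item she enriches its owner, who may then compete with her for something else. This paper asks whether a truthful mechanism can be approximately competitive when it has to discover the distribution of wealth as well.

### 1.1 Our results

We call an allocation *$\alpha$-competitive* if there are prices at which no agent's endowment buys more than $\alpha$ times the value she receives. Such an allocation is approximately Pareto efficient and approximately in the core.

The main contribution is the *Ticket* mechanism of Section 3. For additive valuations it is deterministic, truthful, and $O(\varepsilon^{-1}\log^* n)$-competitive, and it leaves every agent a $1-\varepsilon$ fraction of her endowment. Here $\log^*$ is the iterated logarithm. The bound holds for any number of items, any endowments, and any range of values.

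In Section 4 we give the *Discounted Allocation* mechanism, which allows complementarities. It applies to all concave valuations, is truthful in expectation, and is $O(\log^2 n)$-competitive with high probability.

We also show that two stronger requirements cannot be met in this generality. Exact individual rationality forces a factor of $\Omega(n^{1/3})$, and no truthful mechanism guarantees every agent more than a $2/(n-1)$ fraction of her value in an *exact* equilibrium.

These results concern what incentives permit. The constants are very large, and we do not claim polynomial running time.

### 1.2 Related Work

Serizawa [2002] extended Hurwicz's theorem to any number of agents. For two agents, efficient truthful mechanisms are dictatorial [Zhou 1991], even with additive valuations [Schummer 1997]. Barberà and Jackson [1995] showed, under further axioms, that truthful and individually rational mechanisms trade in prespecified proportions. Positive results are known for large economies [Córdoba and Hammond 1998; Kovalenkov 2002] and for housing markets, where Top Trading Cycles is truthful and selects a core allocation [Shapley and Scarf 1974; Roth 1982].

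In our setting, splitting the pooled endowments equally approximates the core within a factor $n$. For additive valuations, so does Top Trading Cycles applied to whole endowments. We know of no earlier $o(n)$ guarantee for arbitrary endowments.

The closest work is that of Cole et al. [2013], whose mechanism is $e$-competitive when all endowments are proportional to the total supply. Later work treats strategic play in markets [Brânzei et al. 2017], one-sided matching [Abebe et al. 2020], and maximin shares [Babaioff et al. 2026; Ma et al. 2026]. In all of these, entitlements are fixed in advance.

Both of our mechanisms use the idea of Cole et al. that discarding acts as a payment. Our price comparisons are gross-substitutes arguments [Arrow et al. 1959], and our layered charges recall serial cost sharing [Moulin and Shenker 1992]. The recursion behind $\log^* n$ resembles one in private learning [Beimel et al. 2013]. Section 4 borrows exponential penalties from packing algorithms [Plotkin et al. 1995] and Laplace noise from differential privacy [Dwork et al. 2006].

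## 2 Preliminaries

There are $n\ge2$ agents and $m$ divisible items in unit supply. Agent $i$ has a public endowment $\omega_i\in[0,1]^m$, with $\sum_i\omega_i=\mathbf 1$. Her private valuation $v_i:\mathbb R_+^m\to\mathbb R_+$ is continuous, concave, and nondecreasing, with $v_i(0)=0<v_i(\mathbf 1)$. It is *homogeneous* if $v_i(fy)=fv_i(y)$ for all $f\ge0$, and *additive* if $v_i(y)=v_i\cdot y$ for a vector $v_i$. An allocation $x$ is feasible if $\sum_i x_i\le\mathbf 1$. We write $|p|=\sum_j|p_j|$ and $z^+=\max\{z,0\}$.

A mechanism is *truthful* if no agent can gain by misreporting, whatever the others report. It is *individually rational* if every agent obtains at least $v_i(\omega_i)$. For randomized mechanisms, both notions refer to expected values.

A feasible allocation $x$ is *$\alpha$-competitive* if there are prices $p\ge0$ such that, for every agent $i$,
$$v_i(y)\le\alpha\,v_i(x_i)\qquad\text{for all }y\in[0,1]^m\text{ with }p\cdot y\le p\cdot\omega_i .$$
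A competitive equilibrium is $1$-competitive.

An allocation is in the *$\alpha$-core* if no coalition can divide its own endowments so that each member obtains more than $\alpha\,v_i(x_i)$. Every $\alpha$-competitive allocation is in the $\alpha$-core, because each member's new bundle would cost more than her endowment.

## 3 The Ticket Mechanism

In this section valuations are additive and logarithms have base two.

**Theorem 1.** *For every $\varepsilon\in(0,1]$ there is a deterministic truthful mechanism whose outcome is $O(\varepsilon^{-1}\log^* n)$-competitive and satisfies $x_i\ge(1-\varepsilon)\omega_i$ for every agent $i$.*

A natural attempt is to let each agent buy at the prices that would prevail without her. This is truthful but can be infeasible, since many agents may each be responsible for the high price of one item, and each of them then sees it as cheap.

We instead sell items in lots called *tickets*. Each ticket that an agent takes adds spending to a simulated market of the other agents, and she is charged the resulting prices. We will show that the tickets she chooses reveal essentially all of her influence on prices. Her purchases are then bounded by her demand in one market common to everyone.

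### 3.1 An auxiliary market

**Parameters.** Let $\nu\ge1$ be the least number of iterations of $x\mapsto3\log x+2$ that brings $n$ to at most $20$. Then $\nu=O(\log^* n)$. Put
$$s=20000\nu,\qquad R_0=n,\qquad R_r=\lceil\log(2s^2R_{r-1})\rceil .$$
Let $J$ be the least $r\ge1$ with $R_r\le s$. Since $R_r\le3\log\max\{s,R_{r-1}\}+2$, we have $J\le\nu$.

Define weights $a_r\in[0,1]$, with partial sums $A_r$ and $A_0=0$, by
$$a_1=0,\qquad a_{r+1}=\frac1{sR_r}\quad(1\le r\le J),\qquad a_{r+1}=\min\{1,A_r\}\quad(r>J).$$
We have $A_{J+1}\ge s^{-2}$, and the partial sums then double until they reach $1$. Hence $a_r=1$ for all $r>S$, where $S=J+1+\lceil2\log s\rceil$. Note that $S+1\le s/8$.

**Bids.** At prices $p$, agent $k$ has budget $b_k(p)=1+p\cdot\omega_k$. She bids $\lambda_k(p)v_{kj}$ on item $j$, where $\lambda_k(p)$ is the unique solution of
$$\sum_j\bigl(\lambda_k(p)v_{kj}-p_j\bigr)^+=b_k(p).\tag{1}$$
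The function $\lambda_k$ is continuous and nondecreasing, and
$$\lambda_k(cp)\le c\,\lambda_k(p)\qquad\text{for }c\ge1.\tag{2}$$

Fix a set of participating agents. Let $\rho_{jr}(p)$ be the maximum of $p_j$ and the $r$-th highest bid on item $j$, counting missing bids as zero. The *weighted demand* for $j$ is
$$E_j(p)=\sum_r a_r\bigl(\rho_{jr}(p)-p_j\bigr)=\int_{p_j}^\infty A_{N(\zeta)}\,d\zeta,$$
where $N(\zeta)$ is the number of bids on $j$ that exceed $\zeta$. One additional bid $w$ would raise $E_j(p)$ by
$$I_j(w,p)=\int_{p_j}^{\max\{w,p_j\}}a_{N(\zeta)+1}\,d\zeta\ \le\ (w-p_j)^+.\tag{3}$$

**Clearing.** We allow *outside spending* of the form
$$h_j(p)=c_j+d_jp_j+420(q_j-p_j)^++\sum_{r\le J}\beta_{jr}\,\rho_{jr}(p),$$
with nonnegative constants satisfying $d_j\le5s/8$ and $\beta_{jr}\le2/3$. A positive vector $p$ is a *solution* if
$$sp_j=\frac1m+E_j(p)+h_j(p)\qquad\text{for all }j.\tag{4}$$
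It is a *subsolution* if (4) holds with $\le$, and a *supersolution* if it holds with $\ge$. For $p\le p'$, define
$$D(p,p')=|p'-p|+\frac1s\sum_j\sum_{r\le J}\bigl(\rho_{jr}(p')-\rho_{jr}(p)\bigr).$$
The following lemma is proved in the Appendix.

**Lemma 2.**

(a) *There is a unique solution. It lies above every subsolution and below every supersolution.*

(b) *If $h\le h'$ have solutions $p$ and $p'$, then $p\le p'$ and*
$$D(p,p')\le\frac4s\sum_j\bigl(h'_j(p)-h_j(p)\bigr).$$

### 3.2 The mechanism and its truthfulness

Fix an agent $i$. Until Section 3.4, the participants in every market are the agents other than $i$. Let $\bar p$ be the solution with no outside spending, and put
$$B=b_i(\bar p)/150,\qquad L=\lceil\log4n\rceil,\qquad\sigma_t=2^{-t}.$$
For each item $j$, agent $i$ is offered the following tickets. The vectors $p^t$ in the last column are defined below.

| Ticket | Layer | Size | Spending on $j$ | Unit price |
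|---|---|---|---|---|
| $(j,t)$, $1\le t\le L$ | $t$ | $\sigma_t$ | $140\sigma_tp_j$ | $(1+\sigma_t)^2p^t_j$ |
| $(j,0)$ | $0$ | $1$ | $(s/2)p_j$ | $4p^0_j$ |
| $(j,r,\ell)$, $1\le r\le J$, $1\le\ell\le R_r$ | $0$ | $a_{r+1}$ | $8a_{r+1}2^{-\ell}\rho_{jr}(p)$ | $2^{-\ell}\rho_{jr}(p^0)+4p^0_j$ |

A set $X$ of tickets determines markets $t=L,L-1,\dots,0$, with solutions $p^t$. The outside spending $h^t_j$ in market $t$ is the sum of:

- the base term $\rho_{j1}(p)/n$;
- the spending of the tickets of $X$ for item $j$ whose layer is at most $t$;
- for $t<L$, the *anchor* $420(p^{t+1}_j-p_j)^+$.

This has the permitted form, because $d_j\le s/2+140$ and $\beta_{jr}\le1/2+8/s$. We write $P=p^L$.

The cost $C(X)$ is the sum over $X$ of size times unit price. The bundle $y(X)$ contains $1/n$ of each item, plus the total size of the tickets of $X$ for that item.

> **Algorithm 1: The Ticket mechanism.** For each agent $i$:
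>
> 1. Compute $B$ and the costs $C(X)$ from the other agents' reports.
> 2. Among all distributions over ticket sets, choose one maximizing $e^{-\tilde C/B}\,v_i\cdot\tilde y$, where $\tilde C$ and $\tilde y$ are the averages of $C(X)$ and $y(X)$.
> 3. Allocate $x_i=(1-\varepsilon)\omega_i+\dfrac{\varepsilon}{4s}\,e^{-\tilde C/B}\,\tilde y$.

The distribution is used only for averaging, so the mechanism is deterministic. It is truthful because each agent receives her favorite bundle from a set that does not depend on her report. It remains to prove feasibility and the approximation guarantee.

### 3.3 Which tickets an agent takes

Taking a ticket raises the prices of the agent's other tickets, which could deter her from taking it. The layers make this side effect small.

**Lemma 3.** *Let $X$ be a set of tickets.*

(a) *For every $t$, $p^t\le P\le(1+\sigma_t)p^t$.*

(b) *Adding a ticket to $X$ lowers no unit price.*

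(c) *Let $\kappa\notin X$ be a ticket of layer $t$ whose spending at $P$ is $g$. Then $C(X\cup\{\kappa\})-C(X)$ is at most the size of $\kappa$ times its unit price under $X$, plus $128\sigma_tg/s$.*

*Proof.* (a) We use downward induction on $t$, the case $t=L$ being trivial. Since $p^{t+1}\le P$, the anchor vanishes at $P$. So $P$ is a supersolution of market $t$.

Let $q=P/(1+\sigma_t)$. By (2), $q$ is a subsolution of market $L$. At $q$, market $t$ omits at most $140\sigma_tq_j$ of the ticket spending on $j$. By the inductive hypothesis, its anchor adds at least
$$420\,q_j\left(\frac{1+\sigma_t}{1+\sigma_t/2}-1\right)\ge140\sigma_tq_j .$$
So $q$ is a subsolution of market $t$. Lemma 2(a) gives both inequalities.

(b) By Lemma 2(b) and downward induction, every $p^t$ weakly increases. The unit prices are nondecreasing in these vectors.

(c) Let $D_u$ be the distance $D$ between the solutions of market $u$ before and after $\kappa$ is added, and let $D_{L+1}=0$. Ticket spending is nondecreasing in prices, so Lemma 2(b) and part (a) give
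$$D_u\le\frac4s\bigl(g\cdot\mathbb 1[u\ge t]+420D_{u+1}\bigr)\le\frac{4g}s\,\mathbb 1[u\ge t]+\frac{D_{u+1}}4 .$$
Hence $D_u\le\frac{16g}{3s}\min\{1,4^{u-t}\}$.

For $u\ge1$, the total price of all tickets of layer $u$ rises by at most $4\sigma_uD_u$. For layer $0$ it rises by at most $8D_0$. To see this, note that the tickets $(j,r,\ell)$ for one item have total size $J/s\le1$, and that $\sum_\ell a_{r+1}2^{-\ell}\le1/s$. The total increase is therefore at most
$$8\sum_u\sigma_uD_u\le8\cdot\frac{16g}{3s}\cdot3\sigma_t=\frac{128\sigma_tg}{s}.\qquad\blacksquare$$

Call $X$ *optimal for* a vector $w\ge0$ if it maximizes $w\cdot y(X)-C(X)$. The next lemma says that an optimal set is not too large, that its spending covers the influence of the bids $w$, and that it is valuable.

**Lemma 4.** *Let $X$ be optimal for $w$, and let $y=y(X)$. Then:*

(a) *$y_j\le\frac1n+3\min\{1,(w_j/P_j-1)^+\}$ for every $j$;*

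(b) *$I_j\bigl(\frac{w_j}{1+1/n},P\bigr)\le h^L_j(P)$ for every $j$;*

(c) *$\sum_j(w_j-\bar p_j)^+\le142\,w\cdot y+12/s$.*

*Proof.* Write $z_{jr\ell}=2^{-\ell}\rho_{jr}(P)$. Removing a ticket cannot help, so by Lemma 3(b) every ticket of $X$ for item $j$ has unit price at most $w_j$. With Lemma 3(a) and (2), this gives
$$(j,t)\in X\Rightarrow w_j\ge(1+\sigma_t)P_j,\qquad(j,r,\ell)\in X\Rightarrow w_j\ge\tfrac12z_{jr\ell}+2P_j.\tag{5}$$
Thus the tickets $(j,t)\in X$ have total size at most $2\min\{1,(w_j/P_j-1)^+\}$. The tickets $(j,r,\ell)$ have total size at most $1$ and are taken only if $w_j\ge2P_j$. This proves (a).

Adding a ticket cannot help either. By Lemma 3(c) and $s\ge128\cdot140$,
$$\begin{aligned}
(j,t)\notin X,\ t\ge1&\ \Rightarrow\ w_j\le(1+4\sigma_t)P_j,\\
(j,0)\notin X&\ \Rightarrow\ w_j\le68P_j,\\
(j,r,\ell)\notin X&\ \Rightarrow\ w_j\le2z_{jr\ell}+4P_j.
\end{aligned}\tag{6}$$
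We now prove (b) together with the inequality
$$(w_j-P_j)^+\le140\,w_jy_j.\tag{7}$$

*Case 1: $w_j\le(1+1/n)P_j$.* The left side of (b) is zero, and (7) follows from $y_j\ge1/n$.

*Case 2: $(1+1/n)P_j<w_j\le68P_j$.* Let $t\ge1$ be least with $w_j>(1+4\sigma_t)P_j$. Then $t\le L$, and $(j,t)\in X$ by (6). We have $w_j-P_j\le8\sigma_tP_j$ if $t\ge2$, and $w_j-P_j\le134\sigma_tP_j$ if $t=1$. So the spending of this ticket is at least $w_j-P_j$. Now (3) gives (b), and $y_j\ge\sigma_t$ gives (7).

*Case 3: $w_j>68P_j$.* Here $(j,0)\in X$, which gives (7). For (b), we bound $I_j(w_j,P)$ by splitting the integral (3) according to $r=N(\zeta)$.

The part with $r=0$ vanishes, because $a_1=0$.

For $r>J$ we have $a_{r+1}\le A_r$, so these parts total at most $E_j(P)$. Since $(j,0)\in X$, equation (4) gives $E_j(P)\le(s/2)P_j$, which is the spending of $(j,0)$.

For $1\le r\le J$, the part is at most $a_{r+1}\min\{w_j,\rho_{jr}(P)\}$. We claim that
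$$\rho_{jr}(P)\le2s^2R_{r-1}P_j\le2^{R_r}P_j .$$
For $r=1$ this follows from $sP_j\ge\rho_{j1}(P)/n$. For $r\ge2$ it follows from $sP_j\ge a_r(\rho_{jr}(P)-P_j)$.

Hence there is a least $\ell\in\{1,\dots,R_r\}$ with $z_{jr\ell}\le w_j/4$, and $(j,r,\ell)\in X$ by (6). Either $\ell=1$ or $z_{jr\ell}>w_j/8$. In both cases $8z_{jr\ell}\ge\min\{w_j,\rho_{jr}(P)\}$, so the spending of this ticket covers the part. Different parts are covered by different tickets, and (b) follows.

For (c), summing (4) gives $s|\bar p|\le n+|\bar p|$, so $|\bar p|\le n$. By (1), $\sum_j\rho_{j1}(\bar p)\le n+2|\bar p|\le3n$, so the base terms total at most $3$ at $\bar p$. By (5), each ticket of $X$ for item $j$ spends at $P$, and hence at $\bar p$, at most $(s/2)w_j$ times its size. Lemma 2(b) therefore gives
$$|P-\bar p|\le\frac4s\Bigl(3+\frac s2\,w\cdot y\Bigr).$$
Adding this to the sum of (7) over all items proves (c). ∎

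### 3.4 Feasibility and Approximation

Let $p^*$ be the solution of the market of all $n$ agents with no outside spending. Write
$$b_i^*=b_i(p^*),\qquad\lambda_i^*=\lambda_i(p^*),\qquad w_i^*=\lambda_i^*v_i .$$

Fix $i$. The vector $p^*$ also solves the market without $i$, with constant outside spending $I_j(w^*_{ij},p^*)$. By (1) and (3), this spending totals at most $b_i^*$. Lemma 2(b) gives $\bar p\le p^*$ and $|p^*-\bar p|\le4b_i^*/s$, so
$$b_i^*/300\le B\le b_i^*/150.\tag{8}$$

Step 2 of the mechanism maximizes $B\ln(v_i\cdot\tilde y)-\tilde C$. Put $\lambda=B/(v_i\cdot\tilde y)$. By the first-order conditions, every set in the support of the chosen distribution is optimal for $\lambda v_i$.

**Lemma 5.** *We have $\lambda\le\lambda_i^*$ and $\tilde C\le B$.*

*Proof.* Let $X^*$ be optimal for $w_i^*$. By (1), $\bar p\le p^*$, and Lemma 4(c),
$$b_i^*\le142\,w_i^*\cdot y(X^*)+12/s .$$
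Since $b_i^*\ge1$, it follows that $w_i^*\cdot y(X^*)\ge b_i^*/150\ge B$.

Suppose that $\lambda>\lambda_i^*$. For any $X$ in the support, adding the optimality inequalities of $X$ and $X^*$ gives $v_i\cdot y(X)\ge v_i\cdot y(X^*)$. Then $B=\lambda v_i\cdot\tilde y>w_i^*\cdot y(X^*)\ge B$, a contradiction.

Comparing each $X$ in the support with the empty set gives $C(X)\le\lambda v_i\cdot y(X)$. Averaging gives $\tilde C\le B$. ∎

**Lemma 6.** *The Ticket mechanism is feasible.*

*Proof.* Let $X$ be in the support for agent $i$. Put $w=\lambda v_i$ and $c=(1+1/n)\lambda_i^*/\lambda$, so that $c>1$ by Lemma 5. We claim that $p^*\le cP$.

Otherwise, let $c'=\max_jp_j^*/P_j>c$, attained at item $j$. By (2), every other agent's bid at $p^*$ is at most $c'$ times her bid at $P$. Agent $i$'s bid satisfies $w^*_{ij}\le c'w_j/(1+1/n)$. So Lemma 4(b) gives
$$sp_j^*\le\frac1m+c'\bigl(E_j(P)+h^L_j(P)\bigr)<c'sP_j=sp_j^*,$$
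a contradiction.

The claim gives $w_j/P_j\le(1+1/n)\,w^*_{ij}/p_j^*$ for every $j$. By Lemma 4(a),
$$y_j(X)\le\frac7n+3\min\{1,(w^*_{ij}/p_j^*-1)^+\}.$$
The same bound holds for the average $\tilde y_j$.

Now sum over agents. The $S$ highest bidders on $j$ contribute at most $S$ to the sum of the minima. All other bidders have weight $1$, so by (4) they contribute at most $s$. The bundles $\tilde y$ therefore contain at most $7+3(S+s)\le4s$ units of item $j$ in total. Step 3 hands out at most $\varepsilon$ of the item beyond the retained endowments. ∎

*Proof of Theorem 1.* Only the approximation guarantee remains. By Lemma 5 and (8),
$$v_i\cdot x_i\ge\frac\varepsilon{4s}\cdot\frac B{e\lambda}\ge\frac{\varepsilon\,b_i^*}{1200\,e\,s\,\lambda_i^*}.$$
If $y\in[0,1]^m$ and $p^*\cdot y\le p^*\cdot\omega_i$, then
$$\lambda_i^*\,v_i\cdot y\le\sum_j(w^*_{ij}-p_j^*)^++p^*\cdot y\le2b_i^* .$$
So the prices $p^*$ show that the outcome is $(2400\,e\,s/\varepsilon)$-competitive. ∎

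## 4 The Discounted Allocation Mechanism

The Ticket mechanism relies on added demand raising all prices, which fails when items are complements. For general concave valuations we use a convex program instead. It discounts an agent's value according to how much of her endowment is used, so that owners of scarce items gain weight.

Scale each report so that $v_i(\mathbf 1)=1$. Fix $\gamma\in(0,1)$ and put
$$\Lambda=1+\ln3n,\qquad T=2\Lambda\bigl(1+\ln(n/\gamma)\bigr),\qquad g(t)=\frac{e^{-|t|/\Lambda}}{2\Lambda}.$$
A *plan* $z=(y,\theta)$ consists of bundles $y_i\ge0$ and numbers $\theta_i\in[0,T]$ with
$$\sum_iy_i\le\frac1{3T}\sum_i\theta_i\omega_i.\tag{9}$$
It reserves for agent $i$ the bundle $Y_i(z)=y_i+\omega_i/3+\mathbf 1/(3n)$. These bundles are jointly feasible, and $v_i(Y_i(z))\in[1/(3n),1]$.

> **Algorithm 2: The Discounted Allocation mechanism.**
>
> 1. Draw $t_1,\dots,t_n$ independently with density $g$. Let $\phi_i(z)=e^{t_i+\theta_i}/v_i(Y_i(z))$.
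> 2. Let $z^*$ be the plan of least Euclidean norm minimizing $\sum_i\phi_i(z)$, and let $H$ be the minimum.
> 3. For each $i$, let $c_i(z)=\sum_{k\ne i}\phi_k(z)$. Let $\hat z$ maximize $(H-c_i(z))e^{-\theta_i}$, and call the maximum $e^{\tau_i}$. Set
> $$f_i=e^{-3}\cdot\frac{g(\tau_i)}{g(t_i)}\cdot\frac{\phi_i(z^*)}{H-c_i(\hat z)}\cdot\frac{\phi_i(z^*)\,e^{-\theta_i^*}}{e^{\tau_i}}.$$
> 4. On the homogeneous domain, allocate $f_iY_i(z^*)$ to agent $i$. On the general domain, give her $Y_i(z^*)$ with probability $f_i$ and nothing otherwise.

In both versions agent $i$'s value is $f_iv_i(Y_i(z^*))$. On the general domain this is an expectation over the last step, and the approximation guarantee below refers to that expectation.

Each $\phi_i$ is log-convex. For a fixed $i$, write $b=\phi_i(z^*)$ and $\hat b=H-c_i(\hat z)$.

**Lemma 7.** *We always have $1/(4e^4)\le f_i\le1$.*

*Proof.* Let $\Delta=\hat\theta_i-\theta_i^*$. At the plan $(1-\eta)z^*+\eta\hat z$, the term $\phi_i$ is at most $be^{\eta\Delta}/(1-\eta)$. Since $c_i$ is convex and $z^*$ is optimal, letting $\eta\to0$ gives $c_i(z^*)-c_i(\hat z)\le b(1+\Delta)$. That is, $\hat b\le b(2+\Delta)$.

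Let $\mu=e^{\tau_i}/(be^{-\theta_i^*})=(\hat b/b)e^{-\Delta}$. The choice of $\hat z$ gives $\mu\ge1$. Hence $\Delta>-2$ and
$$1\le\mu\le(2+\Delta)e^{-\Delta}\le e .$$
The last two factors of $f_i$ have product $e^{-\Delta}/\mu^2$. This is at most $e^2$ and at least $e^\Delta/(2+\Delta)^2\ge1/4$. Finally, $\tau_i-t_i=\ln\mu-\ln v_i(Y_i(z^*))$ lies in $[0,\Lambda]$, so $g(\tau_i)/g(t_i)\in[1/e,e]$. ∎

### 4.1 Truthfulness

**Theorem 8.** *The Discounted Allocation mechanism is truthful in expectation.*

*Proof.* Fix the other agents' reports and draws, which fixes $c_i$. For any report $v_i'$, define
$$\Phi(\xi)=\min_z\left\{\frac{\xi e^{\theta_i}}{v_i'(Y_i(z))}+c_i(z)\right\},\qquad F(\xi)=\min_z\bigl\{\xi e^{\theta_i}+c_i(z)\bigr\}.$$
Both are concave increasing bijections from $(0,\infty)$ onto $(\min c_i,\infty)$, and $F$ does not depend on the report.

In each program, all minimizers have the same first term. Otherwise, by log-convexity, the midpoint of two of them would be strictly better. So $\Phi$ and $F$ are continuously differentiable, with derivatives given by the envelope theorem.

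By definition, $H=\Phi(e^{t_i})=F(e^{\tau_i})$, and $\hat z$ attains $F(e^{\tau_i})$. Thus $t_i\mapsto\tau_i$ is an increasing bijection of $\mathbb R$ with derivative $b/\hat b$. After this change of variable, the expected value of an agent with true valuation $v_i$ is
$$e^{-3}\int_{\mathbb R}g(\tau)e^{-\tau}\Bigl[\bigl(F(e^\tau)-c_i(z_\tau)\bigr)\,e^{-\theta_i(z_\tau)}\,v_i(Y_i(z_\tau))\Bigr]d\tau,$$
where $z_\tau$ is the plan selected when $\tau_i=\tau$. The report enters only through $z_\tau$.

Under a truthful report, every plan $z$ satisfies $\phi_i(z)+c_i(z)\ge H$. Equivalently,
$$\bigl(F(e^\tau)-c_i(z)\bigr)\,e^{-\theta_i(z)}\,v_i(Y_i(z))\le e^{t_i},$$
with equality at the selected plan. So truthful reporting maximizes the bracket for every $\tau$. ∎

### 4.2 Approximation

**Theorem 9.** *With probability at least $1-\gamma$ over Step 1, the outcome is $4e^4(1+3T)$-competitive. For $\gamma=1/n$, this factor is $O(\log^2n)$.*

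*Proof.* With probability at least $1-\gamma$, every draw satisfies $|t_k|\le\Lambda\ln(n/\gamma)$. Comparing $z^*$ with the zero plan gives $e^{t_i+\theta_i^*}\le H\le3n^2\max_ke^{t_k}$. Hence $\theta_i^*<T$ for every $i$.

The constraints (9) can be satisfied strictly, so they have Lagrange multipliers $p\ge0$. Then $(y_i^*,\theta_i^*)$ minimizes
$$\phi_i+p\cdot y_i-\theta_i\,p\cdot\omega_i/(3T).$$
Increasing $\theta_i$ cannot help, so $p\cdot\omega_i\le3Tb$.

Let $u=v_i(Y_i(z^*))$. Replacing $y_i^*$ by $(1-\eta)y_i^*+\eta y$ gives value at least $(1-\eta)u+\eta v_i(y)$. Letting $\eta\to0$ yields $b\,(v_i(y)/u-1)\le p\cdot y$. Thus every bundle that the agent can afford has value at most $(1+3T)u$. Lemma 7 completes the proof. ∎

The next theorem, proved in the Appendix, explains the form of this guarantee. Part (a) is a hold-out argument in the spirit of Mailath and Postlewaite [1990].

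**Theorem 10.** *Consider any mechanism that is truthful in expectation for $n\ge3$ agents with concave homogeneous valuations.*

(a) *If it is individually rational, and on every instance its outcome is in the $\alpha$-core with probability at least $1/2$, then $\alpha\ge((n-1)/32)^{1/3}$.*

(b) *If it guarantees every agent, in expectation, a $\beta$ fraction of her lowest competitive equilibrium value, then $\beta\le2/(n-1)$.*

## 5 Connections to Mechanism Design with Money

Cole et al. observed that Partial Allocation is VCG applied to the logarithms of the valuations. The Ticket mechanism uses the same conversion between payments and discarded fractions, with $C(X)$ as a price list. Its allocation, however, is not obtained by maximizing a common objective.

Instead, each agent optimizes against her own price list, and the resulting purchases are bounded item by item by the demands in one market. That market need not be truthful itself. Discarding thus has a second role: it absorbs the disagreement between the agents' views of the economy.

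## 6 Conclusion and Open Problems

For additive valuations, truthfulness costs at most an iterated logarithm against the core, even when wealth is determined by the reports. We have not obtained a constant factor, and we have no growing lower bound. The factor $\log^* n$ enters only through the number of ranks over which the weights $a_r$ rise from $0$ to $1$. The main open problem is whether this loss is necessary.

Two other questions remain. Theorem 10(a) uses complements, so exact individual rationality may still be achievable for additive valuations. It is also open whether any deterministic mechanism achieves a polylogarithmic factor for all concave homogeneous valuations.

## Appendix: Omitted Proofs

*Proof of Lemma 2.* For $r\le J$ we have $a_r+\beta_{jr}\le3/4$. Also, by (1),
$$\sum_j\sum_r\bigl(\rho_{jr}(p)-p_j\bigr)=\sum_kb_k(p)\le n+|p|.\tag{10}$$

(a) The subsolutions with every coordinate at least $1/(sm)$ form a nonempty closed set. By (10), the right sides of (4) sum to at most a constant plus $(1+J+5s/8)|p|$. Since $1+J+5s/8<s$, the set is bounded.

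Take a member that maximizes $|p|$. The right side of (4) is nondecreasing in the prices of the other items. If the inequality were strict for some $j$, we could therefore raise $p_j$ slightly and remain in the set. So this member is a solution.

Now let $p$ be a subsolution and $p'$ a supersolution. Suppose that $c=\max_jp_j/p_j'>1$, attained at $j$. By (2), $E_j(p)\le cE_j(p')$ and $h_j(p)\le ch_j(p')$. The term $1/m$ then gives $sp_j<csp_j'$, a contradiction. So $p\le p'$, which also proves uniqueness.

(b) The vector $p'$ is a supersolution for $h$, so $p\le p'$. Write $\Delta$ for changes from $p$ to $p'$, and note that $\Delta\rho_{jr}\ge0$. The budgets rise by at most $|\Delta p|$ in total. Since $a_r=1$ for $r>S$, the identity in (10) gives
$$\sum_j\Delta E_j\le(1+S)|\Delta p|-\sum_j\sum_{r\le S}(1-a_r)\Delta\rho_{jr}.$$
Moreover,
$$h_j'(p')-h_j'(p)\le\frac{5s}8\Delta p_j+\sum_{r\le J}\beta'_{jr}\Delta\rho_{jr}.$$
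Subtracting the two systems (4), summing over items, and using $1+S\le s/8$, we obtain
$$\frac s4|\Delta p|+\frac14\sum_j\sum_{r\le J}\Delta\rho_{jr}\le\sum_j\bigl(h_j'(p)-h_j(p)\bigr).\qquad\blacksquare$$

*Proof of Theorem 10.* Both parts use one buyer and $k=n-1$ sellers. The items are $0,1,\dots,k$, and seller $j$ owns item $j$. In the *base profile*, every seller has valuation $y_0$.

(a) The buyer owns item $0$ and has valuation $y_0+2\alpha\min_{j\ge1}y_j$. Change seller $i$'s valuation to $y_0+y_i/(2\alpha)$. Let $Q$ be the total amount of item $0$ given to the sellers. Let $Z$ be the smallest amount of an item $j\ge1$ given to the buyer.

Suppose that $Q+2\alpha Z<1/(2\alpha)$. Then the buyer's value is below $2$, and the sellers' values sum to less than $1/\alpha$. Giving items $1,\dots,k$ to the buyer and dividing item $0$ among the sellers improves everyone by more than a factor $\alpha$. The core guarantee therefore implies $\mathbb E[Q+2\alpha Z]\ge1/(4\alpha)$.

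The buyer's individual rationality gives $\mathbb EQ\le2\alpha\,\mathbb EZ$, so $\mathbb EZ\ge1/(16\alpha^2)$. By seller $i$'s individual rationality, she receives at least $1/(32\alpha^3)$ of item $0$ in expectation. By truthfulness, she receives at least as much in the base profile. This holds for every seller, so $k\le32\alpha^3$.

(b) Now the buyer owns half of item $0$ and has valuation $\min_{j\ge1}y_j$. Each seller owns $1/(2k)$ of item $0$. Change seller $i$'s valuation to $\min\{y_0,2y_i\}$.

In any equilibrium, item $0$ has positive price, which we normalize to $1$. Seller $i$ then has positive value, so the buyer gets less than all of item $i$. No other seller's item can sell out at a positive price, so those items are free. The other sellers thus buy $(k-1)/(2k)$ of item $0$ in total. Seller $i$ buys the rest and has value $u=(k+1)/(2k)>1/2$. Such an equilibrium exists, with $p_i=1/(2-u)$.

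The mechanism must therefore give seller $i$ at least $\beta/2$ of item $0$ in expectation. By truthfulness, the same holds for every seller in the base profile, so $k\beta/2\le1$. ∎

## References

- R. Abebe, R. Cole, V. Gkatzelis, and J. Hartline. A truthful cardinal mechanism for one-sided matching. *SODA*, 2020.
- K. Arrow, H. Block, and L. Hurwicz. On the stability of the competitive equilibrium, II. *Econometrica*, 1959.
- M. Babaioff, U. Feige, and N. Manaker Morag. Truthful-in-expectation mechanisms for MMS approximation. arXiv:2604.27211, 2026.
- S. Barberà and M. Jackson. Strategy-proof exchange. *Econometrica*, 1995.
- A. Beimel, K. Nissim, and U. Stemmer. Private learning and sanitization: Pure vs. approximate differential privacy. *RANDOM*, 2013.
- S. Brânzei, V. Gkatzelis, and R. Mehta. Nash social welfare approximation for strategic agents. *EC*, 2017.
- R. Cole, V. Gkatzelis, and G. Goel. Mechanism design for fair division: Allocating divisible items without payments. *EC*, 2013. arXiv:1212.1522.
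- J. Córdoba and P. Hammond. Asymptotically strategy-proof Walrasian exchange. *Mathematical Social Sciences*, 1998.
- C. Dwork, F. McSherry, K. Nissim, and A. Smith. Calibrating noise to sensitivity in private data analysis. *TCC*, 2006.
- L. Hurwicz. On informationally decentralized systems. In *Decision and Organization*, 1972.
- A. Kovalenkov. Simple strategy-proof approximately Walrasian mechanisms. *Journal of Economic Theory*, 2002.
- M. Ma, B. Tao, and F. Wang. Truthful-in-expectation mechanism with constant maximin-share guarantee. arXiv:2609.35670, 2026.
- G. Mailath and A. Postlewaite. Asymmetric information bargaining problems with many agents. *Review of Economic Studies*, 1990.
- H. Moulin and S. Shenker. Serial cost sharing. *Econometrica*, 1992.
- S. Plotkin, D. Shmoys, and É. Tardos. Fast approximation algorithms for fractional packing and covering problems. *Mathematics of Operations Research*, 1995.
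- A. Roth. Incentive compatibility in a market with indivisible goods. *Economics Letters*, 1982.
- J. Schummer. Strategy-proofness versus efficiency on restricted domains of exchange economies. *Social Choice and Welfare*, 1997.
- S. Serizawa. Inefficiency of strategy-proof rules for pure exchange economies. *Journal of Economic Theory*, 2002.
- L. Shapley and H. Scarf. On cores and indivisibility. *Journal of Mathematical Economics*, 1974.
- L. Zhou. Inefficiency of strategy-proof allocation mechanisms in pure exchange economies. *Review of Economic Studies*, 1991.
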